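# Contractible intervals and the density of zeros of the Möbius function of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brignall, Jelínek, Kynčl and Marchant proved that $\mu[1,\pi]=0$ whenever $\pi$ has opposing adjacencies, which is the case for a proportion $(1-1/e)^2+o(1)$ of the permutations of length $n$. We prove that, at the level of homotopy type, their condition has an almost sure converse. The interval $[1,\pi]$ is contractible if $\pi$ has opposing adjacencies, and it has non-zero rational homology for all but $o(n!)$ of the other permutations. Hence the proportion of contractible intervals converges, and its limit is exactly $(1-1/e)^2$.

We also show that at least $n!\,e^{-O(\sqrt n\log n)}$ permutations of length $n$ satisfy $\mu[1,\pi]\ne0$. Whether the density of the zeros themselves converges remains open.

## 1 Introduction

For permutations $\sigma$ and $\pi$, write $\sigma\le\pi$ if some subsequence of $\pi$ has the same relative order as $\sigma$. This relation defines the permutation poset. If $\sigma<\pi$, the chains of permutations lying strictly between them form a simplicial complex $\Delta(\sigma,\pi)$. By Philip Hall's theorem, the Möbius function of the poset satisfies
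$$\mu[\sigma,\pi]=\sum_i(-1)^i\dim\tilde H_i(\Delta(\sigma,\pi);\mathbb Q).$$
We put $\mu[\pi]=\mu[1,\pi]$, call $\pi$ a *zero* if $\mu[\pi]=0$, and let $d_n$ be the proportion of zeros among the permutations of length $n$. A permutation can be a zero for two reasons: $\Delta(1,\pi)$ may have no rational homology, or its even and odd Betti numbers may cancel.

In this paper we determine the asymptotic density of zeros of the first kind. If $\pi$ has both an increasing and a decreasing interval of length two, then $\Delta(1,\pi)$ is contractible. Our main result, Theorem 15, says that for almost every other $\pi$ the complex has non-zero homology. It follows that
$$\lim_{n\to\infty}\frac{|\{\pi\in\mathcal S_n:\Delta(1,\pi)\text{ is contractible}\}|}{n!}=\Bigl(1-\frac1e\Bigr)^2 .$$
We are not able to show that zeros of the second kind are rare. Towards this, Theorem 17 gives the bound $1-d_n\ge e^{-O(\sqrt n\log n)}$.

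The study of this Möbius function goes back to a question of Wilf [15]. Formulas were found by Sagan and Vatter [12] for layered permutations, by Burstein, Jelínek, Jelínková and Steingrímsson [5] for separable permutations, and by Smith [13] for permutations with one descent. Jelínek, Kantor, Kynčl and Tancer [8] and Marchant [10] constructed permutations for which $|\mu[\pi]|$ is large. The families of non-zeros that we know of in the literature have at most exponential size.

McNamara and Steingrímsson [11] began the systematic study of the complexes $\Delta(\sigma,\pi)$. They proved that almost none of them is shellable, so the usual way of finding their homology is not available for a random $\pi$.

The closest earlier work is that of Brignall, Jelínek, Kynčl and Marchant [4]. They proved that $\liminf d_n\ge(1-1/e)^2$, asked for the limit of $d_n$, and conjectured that $d_n\le0.6040$. Theorem 15 answers the topological form of their question. In particular, no criterion that certifies contractibility, or even rational acyclicity, can improve their constant.

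Several of our tools have precedents. Smith [14] compared an interval with its poset of embeddings, and McNamara and Steingrímsson [11] obtained disconnected intervals from disjoint occurrences of a pattern. Our central object is a small subset of $\pi$ in which any further point completes a certain pattern. It is an analogue of the saturated matrices of Fulek and Keszegh [6], and the idea of assembling such an object from incomplete copies of the pattern appears in the work of Geneson [7] and Berendsohn [1].

## 2 Definitions and notation

We let $\mathcal S_n$ be the set of permutations of length $n$. A finite set of points in the plane, with distinct positions and distinct heights, determines a permutation, and we use the same letter for both. An *embedding* is an injection preserving the horizontal and the vertical order, and its image is an *occurrence*. We write $A+x$ and $A-x$ for the addition and removal of a point, and use NE, NW, SE, SW for the four quadrants. Rectangles are axis-parallel. An event holds *w.h.p.* if its probability tends to $1$. Homology is reduced and rational.

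An *interval* of a permutation is a set of points that is contiguous in both position and value. An *adjacency* is an interval of size two. It is an *up-adjacency* or a *down-adjacency* according as it forms $12$ or $21$, and a permutation with both kinds has *opposing adjacencies*. To *inflate* a point by $\alpha$ is to replace it with an interval that forms $\alpha$.

We say that $B$ *grows from* $B'\subseteq B$ if the points of $B\setminus B'$ can be added to $B'$ one at a time so that no point belongs to an adjacency at the moment when it is added.

Section 3 treats opposing adjacencies. Sections 4 and 5 construct homology classes in their absence, and Section 6 combines the two cases. The bound on $d_n$ is proved in Section 7.

### 2.1 Essential cubes

Let $E$ be a non-empty finite set. A *cube* in $[\sigma,\pi]$ is an order-preserving map $\varphi\colon2^E\to[\sigma,\pi]$ with $\varphi^{-1}(\sigma)=\{\emptyset\}$ and $\varphi^{-1}(\pi)=\{E\}$. The order complex of the proper non-empty subsets of $E$ is a sphere of dimension $|E|-2$, which $\varphi$ maps to $\Delta(\sigma,\pi)$. The cube is *essential* if the fundamental class of this sphere has non-zero image. When $|E|=1$, this means that $\pi$ covers $\sigma$.

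**Lemma 1.** *Let $F$ be a proper non-empty subset of $E$ which is the only set mapped to $\tau=\varphi(F)$. If the restrictions of $\varphi$ to the subsets and to the supersets of $F$ are essential in $[\sigma,\tau]$ and $[\tau,\pi]$, then $\varphi$ is essential.*

*Proof.* Discard the simplices that do not contain $\tau$, and delete $\tau$ from the others. Up to sign, this defines a chain map from $\Delta(\sigma,\pi)$ to the join $\Delta(\sigma,\tau)*\Delta(\tau,\pi)$. It takes the cycle of $\varphi$ to the join of the cycles of the two restrictions, which is non-zero in homology by the Künneth formula. ∎

Suppose that $A\subsetneq B$ and that $\sigma<A+x$ for all $x\in B\setminus A$. We write $\langle\sigma,A,B\rangle$ for the cube on $E=B\setminus A$ that maps $\emptyset$ to $\sigma$ and every other set $T$ to $A\cup T$.

**Lemma 2.** *Let $\langle\sigma,A,B\rangle$ be such a cube. If $B$ grows from $B'\supsetneq A$ and $\langle\sigma,A,B'\rangle$ is essential, then $\langle\sigma,A,B\rangle$ is essential.*

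*Proof.* We may assume that $B=B'+x$. Deleting two different points gives the same permutation only if they lie in a common monotone interval [11, Lemma 3.2]. Since $x$ is in no adjacency, Lemma 1 applies with $F=B'\setminus A$. ∎

The next proposition moves homology from $[\lambda,\pi]$ to $[1,\pi]$. We name the points of $\lambda$ by their positions.

**Proposition 3.** *Let $\lambda\in\mathcal S_\ell$ grow from an up-adjacency $\{t,t+1\}$, and let $A\subsetneq\pi$ have at least $2\ell$ points. Suppose that there are distinct points $w_1,\dots,w_\ell\in A$ and, for each $x\in\pi\setminus A$, an embedding $f_x$ of $\lambda$ into $A+x$ with $f_x(i')\ne w_i$ whenever $i'\ne i$. If $\langle\lambda,A,\pi\rangle$ is essential, then $\Delta(1,\pi)$ has non-zero homology in dimension $|\pi|-|A|+\ell-3$.*

*Proof.* For $S\subseteq\lambda-t$ and $T\subseteq\pi\setminus A$, define
$$\varphi(S,T)=\begin{cases}S+t&\text{if }T=\emptyset,\\ \bigl(A\setminus\{w_i:i\notin S+t\}\bigr)\cup T&\text{otherwise.}\end{cases}$$
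If $x\in T$, then $f_x$ embeds $\varphi(S,\emptyset)$ into $\varphi(S,T)$, so $\varphi$ preserves order. The permutations with $T\ne\emptyset$ are longer than $\lambda$. Hence $\varphi$ is a cube in $[1,\pi]$, and only $(\lambda-t,\emptyset)$ is mapped to $\lambda$.

The upper restriction is $\langle\lambda,A,\pi\rangle$. The lower one is $\langle1,\{t\},\lambda\rangle$, which is essential by Lemma 2 because $12$ covers $1$. Lemma 1 finishes the proof. ∎

### 2.2 Fixed points and carriers

Consider a family of embeddings of $\rho$ into $B$. A point $b\in B$ is *fixed* if all members of the family send the same point of $\rho$ to $b$. The horizontal and vertical lines through any set of fixed points cut the plane into *cells*. If one member sends a point of $\rho$ into a cell, then all members do. This gives the following fact.

**Fact 4.** *If all the points of $B$ in some cell lie in the image of a single member of the family, then they are all fixed.*

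We also need the carrier lemma [2, Lemma 10.1].

**Fact 5.** *Assign to each simplex of a complex $\Delta$ a contractible subcomplex of $\Delta'$, in an inclusion-preserving way. Then some continuous map $\Delta\to\Delta'$ sends every simplex into its assigned subcomplex, and any two such maps are homotopic.*

## 3 Permutations with opposing adjacencies

The argument by diamond-tipped intervals in [4] can be carried out at the level of homotopy types.

**Theorem 6.** *If $\pi$ has opposing adjacencies, then $\Delta(1,\pi)$ is contractible.*

*Proof.* We use induction on $|\pi|$. Let $D\subseteq D'$ be down-sets of the open interval $(1,\pi)$ such that all elements of $D'\setminus D$ have opposing adjacencies. If we add these elements to $D$ in order of length, each step attaches a cone over a contractible subcomplex. So $D$ and $D'$ are homotopy equivalent.

Choose one adjacency of each kind. Let $\phi$, $\phi'$ and $\tau$ arise from $\pi$ by contracting the up-adjacency, the down-adjacency, and both. A pattern of $\pi$ contained in neither $\phi$ nor $\phi'$ has opposing adjacencies. So does a common pattern of $\phi$ and $\phi'$ that is not contained in $\tau$. Therefore
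$$(1,\pi)\simeq(1,\phi]\cup(1,\phi']\qquad\text{and}\qquad(1,\phi]\cap(1,\phi']\simeq(1,\tau].$$
The posets $(1,\phi]$, $(1,\phi']$ and $(1,\tau]$ are cones, as $|\tau|\ge2$. A union of two contractible complexes with contractible intersection is contractible. ∎

## 4 Three properties of random permutations

### 4.1 Adding points without creating adjacencies

Let $n$ be large and $L=\lceil n^{1/100}\rceil$. Two points of $\tau\in\mathcal S_n$ form a *close pair* if their positions and their values both differ by at most $L$. We call $\tau$ *typical* if it has no adjacency and satisfies the following conditions.

- **(R1)** Any two close pairs are more than $100L$ apart, both in position and in value.
- **(R2)** Among any $g\ge L$ consecutive positions, at most $g/10$ have their values in any given range of at most $n/100$ consecutive values. The same is true of $\tau^{-1}$.

The expected number of violations of (R1) is $O(L^5/n)$, and (R2) holds w.h.p. by Chernoff's bound. The probability of having no adjacency tends to $e^{-2}$ [9], and hence so does the probability of being typical.

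In a typical permutation, the two points of a close pair are separated, in position or in value, by a third point. By (R1), this third point belongs to no close pair.

**Lemma 7.** *A typical permutation $\tau\in\mathcal S_n$ grows from every subset that meets each range of $\lfloor n/100\rfloor$ consecutive values.*

*Proof.* A *gap* is a maximal range of positions, or of values, missed by the current set. Consider a gap of $g\ge L$ positions. A new point in it can be adjacent only to one of the two points bounding the gap, and this confines its value to four gaps of values. By (R2), that excludes at most $4g/10$ points. By (R1), at most $g/10$ points of the gap lie in close pairs. So we can add a point that lies in no close pair.

We repeat this until all gaps of positions are shorter than $L$, and then treat the gaps of values in the same way. From then on, only close pairs can form adjacencies. We add all remaining points that lie in no close pair. These separate every close pair, so the other points can follow in any order. ∎

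### 4.2 A rigid pattern

**Lemma 8.** *For every $\varepsilon>0$ there are arbitrarily long permutations $\lambda\in\mathcal S_\ell$ with positions $t,p_1,p_2,p_3$, at distance at least $10$ from each other and from $1$ and $\ell$, such that the following hold.*

- **(P1)** *$\lambda$ grows from an up-adjacency $\{t,t+1\}$.*
- **(P2)** *Every order-isomorphism between two subsequences of $\lambda$ moves fewer than $\varepsilon\ell$ points. Every rectangle in the diagram with sides $a\ell$ and $b\ell$ contains at least $(ab-\varepsilon)\ell$ points.*
- **(P3)** *The values $\lambda_2,\lambda_{\ell-1},\lambda_{t+1}$ are less than $\ell/5$, and*
$$\begin{gathered}1=\lambda_{p_1}<\lambda_{p_1-1}<\lambda_{p_1+1}<\ell/5,\qquad\lambda_{p_2-1}<\lambda_{p_2}<\lambda_{p_2+1}<\ell/5,\\ 4\ell/5<\lambda_{p_3-1}<\lambda_{p_3+1}<\lambda_{p_3}=\ell .\end{gathered}$$
*Within each displayed triple, the values differ by at least $3$.*
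- **(P4)** *We have $\lambda_1\in[0.3\ell,0.31\ell]$ and $\lambda_\ell\in[0.4\ell,0.41\ell]$. The values at positions $3$, $\ell-2$, $t-1$, $t+2$ and $p_i\pm2$ lie in $[0.6\ell,0.7\ell]$.*

*Proof.* A random $\alpha\in\mathcal S_n$ satisfies (P2) w.h.p., for each fixed $\varepsilon$. For the first statement, note that an isomorphism moving $\varepsilon n$ points restricts to one between two disjoint sets of $\lceil\varepsilon n/3\rceil$ points. Such sets exist with probability at most $4^n/\lceil\varepsilon n/3\rceil!$. The second statement follows from Chernoff's bound. We may thus take a typical $\alpha$ satisfying (P2) with an arbitrarily small constant in place of $\varepsilon$.

Inflate a point near $(n/2,n/10)$ by $12$. Starting from this pair, add points of $\alpha$ lying NW, SE, NE and SW of all the points chosen so far, repeating these four directions cyclically. None of these points is in an adjacency when it is added. Since all squares of side $n/10^5$ are non-empty, we can choose $400$ such points so as to meet every range of $\lfloor n/100\rfloor$ values. Lemma 7 now gives (P1) for the inflated permutation.

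Finally, insert three new points at each end, one on each side of the adjacency, and three groups of five consecutive points. Give them values as in (P3) and (P4), far from each other and from the values of their neighbours in position, and insert the new minimum and maximum last. This creates no adjacency, so (P1) persists. A bounded number of insertions also preserves (P2), with the constant $\varepsilon$. ∎

By (P2), a monotone subsequence of $\lambda$ has at most $\varepsilon\ell+1$ points.

### 4.3 Staircases

Consider a point set in an open rectangle. A *staircase* consists of an inclusion-maximal decreasing sequence $y_1,\dots,y_s$ in this set, together with *partners* $y_1',\dots,y_s'$ in the set, such that the increasing pairs among these $2s$ points are exactly the pairs $\{y_i,y_i'\}$. By maximality, every point outside the sequence forms an increasing pair with some $y_i$.

We will use the standard fact that, for a Poisson process of intensity $a$ or for $a$ independent uniform points in the unit square, w.h.p. every rectangle of area $a^{-0.9}$ contains a point.

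**Lemma 9.** *A Poisson process of intensity $a\to\infty$ in the unit square w.h.p. has a staircase with $s\le3\log a$, in which each partner has horizontal distance at least $a^{-0.6}$ from the other $2s-1$ points and from the vertical sides.*

*Proof.* Extend a decreasing sequence by the corners $(0,1)$ and $(1,0)$. The *NE plot* of a term $y$ is the rectangle of points that lie

- to the right of $y$, by between $1/6$ and $1/3$ of the horizontal distance to its successor, and
- above $y$, by between $1/6$ and $1/3$ of the vertical distance to its predecessor.

The *SW plot* is defined by the half-turn symmetry. It suffices to find a maximal sequence of the required length in which every term has a non-empty plot of width at least $a^{-0.6}$, because the partners can then be chosen in these plots.

*The descent.* Start with a rectangle $Q_0$ whose sides are bounded below. Let $y_i$ be the highest point in $Q_i$ if $i$ is even, and the leftmost one if $i$ is odd. Let $Q_{i+1}$ be the part of $Q_i$ lying SE of $y_i$. Write $W_i,H_i$ for the width and height of $Q_i$, and put $a_i=aW_iH_i$.

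Given the configuration outside $Q_i$, the points inside it still form a Poisson process. An even step multiplies the width by $U_i$ and the height by $1-\xi_i/a_i$, and an odd step does the opposite. Here the $U_i$ are uniform in $[0,1]$, the $\xi_i$ are standard exponential, and all are independent. If $\xi_i\ge a_i$, then $Q_i$ is empty and we put $a_{i+1}=0$.

Fix $\eta>0$ and a large constant $a_*$, and let $T$ be the first index with $a_T\le a_*$. Call a step $i<T$ *regular* if
$$a_i^{-1/20}\le U_i\le1-a_i^{-1/20},\qquad\xi_i\le a_i^{1/2},$$
and every subrectangle of $Q_i$ with sides $a_i^{-1/3}W_i$ and $a_i^{-1/3}H_i$ contains a point. Given $Q_0,\dots,Q_i$, the step is irregular with probability at most $3a_i^{-1/20}$. Each step at least halves $a_i$ with probability at least $1/2$, so
$$\mathbb E\sum_{i<T}a_i^{-1/20}=O(a_*^{-1/20}).$$
Choose $a_*$, depending only on $\eta$, so that with probability at least $1-\eta$ all steps are regular and this sum is at most $1$.

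On that event we have $1\le a_T\le a_*$, and the product of the factors $1-\xi_i/a_i$ is bounded below. By the law of large numbers for $\log U_i$, outside an event of probability $o(1)$ we also have $T\le2\log a$ and $W_T/H_T=a^{o(1)}$. Then both $W_T$ and $H_T$ are $a^{-1/2+o(1)}$.

Regard the SE corner of $Q_0$ as the successor of $y_{T-1}$. Take the SW plot of $y_i$ for even $i$ and the NE plot for odd $i$. This plot lies in $Q_i$, and its sides are at least $a_i^{-1/20}/12$ times those of $Q_i$. So it is non-empty and has width at least $a^{-0.6}$.

*Independent attempts.* Take $M$ disjoint small squares $S_1,\dots,S_M$, centred at interior points of the diagonal $y=x$. The $j$th attempt first runs $K$ steps of the half-turned descent, from $(1,0)$ towards the centre of $S_j$, ending at a point $q_j$. It then runs the descent until time $T$ in the rectangle with corners $(0,1)$ and $q_j$, which the first stage has not explored. Let $F_j$ be the final rectangle $Q_T$.

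Call the attempt *promising* if all the required points exist, $T\le2\log a$, the point $q_j$ and its two neighbours in the sequence lie in $S_j$, and every term has a non-empty plot of width at least $a^{-0.6}$. If $K$ is a sufficiently large constant, this has probability at least $1-3\eta$ for large $a$. Indeed, the second stage was analysed above. W.h.p. each of the first $K-1$ points has a plot with both sides $a^{-o(1)}$, and the estimate for $W_T$ and $H_T$ gives $q_j$ a plot with sides $a^{-o(1)}$ and $a^{-1/2+o(1)}$.

If the attempt is promising and $F_j$ is empty, then its sequence is maximal, and we are done. Being promising is determined by the points outside $F_j$. Given those points, $F_j\subseteq S_j$ is empty with probability at least $e^{-a_*}$.

The outcome of attempt $j$ does not depend on the points in $S_i$ for $i\ne j$. So the attempts are independent once we condition on the points outside $\bigcup S_i$. By Markov's inequality, with probability at least $1-6\eta$ their conditional probabilities of being promising have sum at least $M/2$. Hence all attempts fail with probability at most $6\eta+\exp(-e^{-a_*}M/2)$. This is arbitrarily small for a suitable $\eta$ and $M$. ∎

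## 5 Permutations with non-opposing adjacencies

This section is devoted to the following theorem.

**Theorem 10.** *Fix $k\ge0$. Let $\tau\in\mathcal S_n$ be uniformly random, and obtain $\pi$ by inflating $k$ uniformly chosen points of $\tau$ by $12$. Then w.h.p. either $\tau$ has an adjacency, or $\Delta(1,\pi)$ has non-zero homology in some dimension $n-O(\log n)$.*

We will find a set $A$ of $O(\log n)$ points as in Proposition 3. We then prove that $\langle\lambda,A,B\rangle$ is essential for a slightly larger set $B$, and pass from $B$ to $\pi$ by Lemma 2.

Realize $\tau$ by $n$ independent uniform points in the unit square, the first $k$ of which are *marked*. Each marked point receives a *head* infinitesimally NE of it. By bounded convergence, we may condition on generic locations of the marked points. The constants in the construction may depend on these locations.

### 5.1 Frames and walls

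We will select three *walls* $V_1,V_2,V_3$. Each is a bounded run of horizontally consecutive unmarked points, and they lie at distance $o(1)$ from the lines $x=0$, $x=1/2$ and $x=1$ respectively. The two open vertical strips between them are the *slabs*. We first specify the contents of the walls, and then show that such walls exist.

Each slab has a *left guard* in the wall on its left, and a *right guard* in the wall on its right. Choose four distinct heights for the guards, with the left guards below the right guards and all marked points in between. The two guards of a slab and the marked points in it are its *special points*. Their heights cut the slab into *storeys*: a bottom storey, one or more middle storeys, and a top storey.

Put $N=2k+13$ and $D=N+300$. Take $\lambda$ from Lemma 8, with $\varepsilon=1/(1000N)$ and with $\ell$ a sufficiently large constant, and let $m=\lfloor\ell/2\rfloor$. A *frame* is an occurrence of $\lambda$ with a few positions omitted. We refer to its points by their positions and values in $\lambda$. We use $N$ disjoint frames:

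- for each of the $k+4$ special points, a *pair frame*, which omits $t,t+1$;
- for each of the $k+6$ storeys, a *storey frame*, which omits $p-1,p,p+1$, where $p$ is $p_1$, $p_2$ or $p_3$ for a bottom, middle or top storey respectively;
- two *end frames*, which omit $1,2$ and $\ell-1,\ell$ respectively;
- the *master frame*, which omits nothing.

A pair frame or storey frame consists of a left *block* and a right *block*, on the two sides of the omitted positions. Each of the other three frames is a single block. Within each slab, give the frames *ranks* $1,2,\dots$, with the storey frames first. From left to right, the walls consist of the following points.

- $V_1$: two points $b^-,o^-$; the left blocks of the first slab by increasing rank; its left guard; one further point, the *head* of that guard.
- $V_2$: a head and the right guard of the first slab; the right blocks of that slab by decreasing rank; the two end frames and the master; the left blocks of the second slab by increasing rank; its left guard and a head.
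- $V_3$: a head and the right guard of the second slab; the right blocks of that slab by decreasing rank; two points $o^+,b^+$.

We turn to the heights. Choose $\delta>0$ so that the special heights, $0$ and $1$ are more than $10N\delta$ apart. A height is *free* if it is more than $2N\delta$ from all of them. The *row* of an omitted position is the open horizontal strip between the points of the frame with the next smaller and the next larger value. If one of these points does not exist, the row extends to the side of the square. A frame of rank $r$ has to satisfy the following conditions.

- **(H1)** Its points have heights more than $r\delta$ from $0$, $1$ and all special heights.
- **(H2)** For a pair frame, the row of $t,t+1$ contains the height $h$ of its special point and lies within $(r+1)\delta$ of $h$. For a storey frame, the same holds for the row of $p-1$ and the left guard, and for the row of $p+1$ and the right guard.
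- **(H3)** For a storey frame, the row of $p$ consists of the heights of the storey, except for a margin of less than $(r+1)\delta$ at each special height bounding the storey.
- **(H4)** Its points with values in $[\ell/4,3\ell/4]$ lie in a very short interval of free heights, its *band*, which contains no other wall point.

These conditions can be met because of (P3). The omitted values occur in the same order as the prescribed heights, those of a storey frame are separated by at least two other values, and none lies in $[\ell/4,3\ell/4]$.

The head of a guard forms an increasing pair with it, at vertical distance less than $\delta$. The points $b^\pm$ have free heights outside the bands. The points $o^\pm$ have heights less than $\delta$. We require $o^-$ to be lower than all points of $\tau$ on its left, and $o^+$ to be lower than all points on its right. The points to the left of $o^-$ or to the right of $o^+$ are called *outer*.

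The remaining heights are chosen after $V_1$, $V_3$ and the outer points are known. In the first end frame, the values below $\lambda_1$ are placed in a tiny interval around the height of $o^-$, so that $o^-$ lies in the row of position $2$. The values above $\lambda_1$ are placed in a tiny interval above $1-\delta$ and above all outer points. Thus the row of position $1$ contains all the left outer points. The other end frame is symmetric. The four tiny intervals are disjoint and contain no further wall points.

In the master, the values up to $m$ lie below all other wall points, and the values from $m+D$ onwards lie above them. The values in between avoid the bands and the tiny intervals. We place them so that their heights separate the points of value $m$ of the other frames from each other, and meet every subinterval of $[0,1]$ of length $1/200$.

*Existence of the walls.* Except at $o^\pm$, the conditions hold whenever each height lies in a prescribed short interval. The heights of the unmarked points, read from the left, are independent and uniform. Cut an infinite sequence of such heights into segments of length $|V_1|$. Given the earlier segments, a segment can serve as $V_1$ with probability at least a constant multiple of the smallest earlier height. These bounds almost surely have infinite sum, so some segment serves, by the conditional Borel–Cantelli lemma. The same argument applies to $V_3$.

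Given $V_1$, $V_3$ and the outer points, disjoint segments following the median position serve as $V_2$ independently, with a positive probability that does not depend on $n$. Hence, for every $\eta>0$, with probability at least $1-\eta$ all three walls occur within a bounded number of positions from the two ends and the median. We fix $\eta$ and work on this event.

### 5.2 The sets $A$ and $B$

The *zone* of a special point $g$ is the part of its slab between the rows of $p$ of the storey frames just below and just above $g$. Pair frames have larger rank than storey frames, so by (H1)–(H3) the zone lies in the row of the pair frame of $g$.

Consider the part of the zone NW of $g$, unless $g$ is a left guard, and the part SE of $g$, unless $g$ is a right guard. These $2k+4$ rectangles have sides bounded below. We claim that w.h.p. each has a staircase of size $O(\log n)$, whose partners have horizontal distance at least $n^{-2/3}$ from its other points and from the vertical sides.

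There are boundedly many possible positions for the walls, so by a union bound we may fix these positions in advance. Given the wall points, the unmarked points of a slab are independent and uniform in it. The number in one of our rectangles is binomial, with mean $\Theta(n)$ and success probability at most $1/2$. Such binomial probabilities are at most an absolute constant times the Poisson probabilities with the same mean. The claim therefore follows from Lemma 9.

Let $x_0$ be the point of value $m$ in the master. Define $A$ to consist of all frame points except $x_0$, the points $o^\pm$, the special points, and the decreasing sequences of the staircases.

**Lemma 11.** *For every $x\in\pi\setminus A$, some embedding of $\lambda$ into $A+x$ extends a frame and sends its omitted positions to points that belong to no frame.*

*Proof.* If $x=x_0$, use the master. If $x$ is outer, use an end frame together with $x$ and $o^\pm$. If $x$ lies in a slab, in the row of $p$ of one of its storey frames, use that frame together with $x$ and the two guards.

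Otherwise $x$ is the head of a special point $g$, or lies in the zone of $g$. It then forms an increasing pair with $g$ or with a term of one of the decreasing sequences in the zone. This pair completes the pair frame of $g$. ∎

For each frame $j$ we now choose a non-empty set $X_j\subseteq\pi\setminus A$.

- For the master it is $\{x_0\}$, and for the end frames it is $\{b^-\}$ and $\{b^+\}$.
- For the pair frame of $g$, it consists of the head of $g$ and the partners in the zone of $g$.
- For a storey frame, it lies in the storey, at free heights outside the bands. It is a single point, except in a top storey, where it is a ruler as described next.

A *ruler* is a set $\{r_1,\dots,r_{2s}\}$ whose horizontal order is $r_2,r_1,r_4,r_3,\dots$ and whose order from the bottom is $r_1,r_3,r_2,r_5,r_4,\dots$. This is an increasing oscillation, traversed as a pin sequence in the sense of [3]. It is a union of two increasing sequences, and a horizontal or vertical line through $r_i$ separates $r_{i+1}$ from all later points.

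We ask two things of the ruler in a slab. First, the height of some frame point separates $r_1$ from the rest of the ruler. Secondly, each partner in the slab lies between the vertical lines of two ruler points, and these lines enclose no other staircase point, special point or head from its zone.

Such rulers exist w.h.p. The top storey contains the band of the bottom storey frame, and we place $r_1$ just below this band and the other points just above it. For the positions, choose $O(\log n)$ disjoint intervals of length $n^{-0.7}$, one on each side of each partner and within $n^{-2/3}$ of it. We then only need a point in each of some rectangles of area $\Omega(n^{-0.7}/\log n)$.

The sets $X_j$ are disjoint. Let $X=\bigcup X_j$ and $B=A\cup X$. The choice of heights gives the following property.

- **(S)** If two points of a frame other than the master have consecutive values in $[\ell/4,3\ell/4]$, then no point of $B$ lies between them in height. All points of $B$ outside the master lie, in height, between its points of values $m$ and $m+D$.

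For $x\in X_j$, let $G_x$ consist of the frame $j$, the point $x$, and one more point in two cases. If $x=b^\pm$, we include $o^\pm$. If $x$ is a head or a partner, we include the point of $A$ to which it belongs. Then
$$x\in G_x\subseteq A+x\qquad\text{and}\qquad\bigcup_{x\in X}G_x=B.\tag{1}$$

### 5.3 Occurrences in $B$

**Lemma 12.** *Every embedding $f$ of $\lambda$ into $B$ extends a unique frame $j$, and its image contains $G_x$ for some $x\in X_j$.*

*Proof.* The points of $B$ outside the frames are covered by $2N$ monotone sequences. By (P2), they receive at most $\ell/2$ points of $\lambda$. There are at most $2N$ blocks, so a block of some frame $j$ receives a range of at least $\ell/(4N)$ consecutive positions. Call a position $i$ *correct* if $f(i)$ is the point of frame $j$ with position $i$. By (P2), fewer than $\varepsilon\ell$ positions in this range are incorrect.

Let $e$ be the first or last position of a block of frame $j$. By (P3) and (P4), the values within $\ell/25$ of $\lambda_e$ lie in $[\ell/4,3\ell/4]\setminus[m,m+D]$, and none of them is omitted from the frame. By (P2), our range has at least $(1/(100N)-\varepsilon)\ell=9\varepsilon\ell$ points in each half of this window of values. So the window contains correct points both below and above $\lambda_e$.

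By (S), the points of $B$ with heights between the images of these two points all belong to frame $j$, and there is exactly one for each intermediate value. Hence $e$ is correct. Since a block consists of horizontally consecutive points and its two ends are correct, all its positions are correct. Thus $f$ extends frame $j$. Uniqueness is clear, as the frames are disjoint.

It remains to locate the omitted positions. For the first end frame, the row of position $2$ contains only $o^-$, and the only point of $B$ further left is $b^-$. The other end frame is symmetric.

Let $j$ have rank $r$. The frame points horizontally between its blocks have larger rank, so by (H1) they avoid the rows in (H2). If $j$ is a pair frame, it follows that $t,t+1$ are sent to an increasing pair among its special point, the head of that point, and the staircases of its zone. This pair consists of a head or partner $x$ and the point to which $x$ belongs.

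If $j$ is a storey frame, then $p-1$ and $p+1$ are sent to points outside the frames. There is no frame point horizontally between these two images. So $f(p)$ lies outside the frames and in the row of $p$, and therefore in $X_j$. ∎

For $C\subseteq B$, let $J(C)$ be the set of frames extended by embeddings of $\lambda$ into $C$, and let
$$I(C)=\{x\in X:G_x\subseteq C\}.$$
By Lemma 12, $I(C)$ meets $X_j$ for every $j\in J(C)$. Call a permutation $\rho\in(\lambda,B]$ *full* if $J(C)$ contains all the frames for every occurrence $C$ of $\rho$ in $B$.

**Lemma 13.** *Let $\lambda<\rho<B$.*

1. *If $\rho$ is not full, then some frame belongs to $J(C)$ for no occurrence $C$ of $\rho$.*
2. *If $\rho$ is full, then some $x\in X$ belongs to $I(C)$ for no occurrence $C$ of $\rho$.*

*Proof.* If no occurrence contains the master, then $\rho$ is not full and the first statement holds. Otherwise, let $C$ be an occurrence containing the master, and let $\theta\colon C\to C'$ be the isomorphism onto any other occurrence.

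Take a point $w\in C$ outside the master. By (S), it lies in height between the master points of values $v$ and $v+1$, for some $m\le v<m+D$. The restriction of $\theta$ to the master extends some frame, and $\theta(w)$ lies between the points of that frame with values $v$ and $v+1$. By (S), that frame is the master. So $\theta$ fixes the master pointwise.

If an embedding $f$ of $\lambda$ into $C$ extends another frame $j$, then $\theta f$ also extends a frame. The heights of the master separate the points of value $m$ of the other frames, so this is again frame $j$. Hence $J(C')=J(C)$, and $\theta$ fixes all these frames pointwise. This proves the first statement.

Now let $\rho$ be full, and suppose that each $G_x$ lies in some occurrence of $\rho$. By (1), each point of $B$ lies in some occurrence. We apply Fact 4 to the family of all embeddings of $\rho$ into $B$. All frame points are fixed by the previous paragraph, and the other points become fixed in the following order.

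- The points $o^\pm$ are alone in their rows, and $b^\pm$ are the only points beyond them.
- The single points chosen in the storeys, and the first point of each ruler, are alone in their cells. The other ruler points follow one by one.
- Each partner is isolated by two ruler points and the horizontal sides of its zone.
- Each term $y$ of a staircase is isolated in its zone by the lines through its partner $y'$, since no other point there forms an increasing pair with $y'$.
- A special point and its head $x$ are now the only points in a cell, and both lie in $G_x$.

Thus all points of $B$ are fixed, which contradicts $\rho<B$. ∎

### 5.4 The homology class

**Proposition 14.** *The cube $\langle\lambda,A,B\rangle$ is essential.*

*Proof.* Let $\Sigma$ be the poset of proper non-empty subsets of $X$. For $\lambda<\rho<B$, define an up-set $\Gamma(\rho)\subseteq\Sigma$ as follows.

- If $\rho$ is full, then $T\in\Gamma(\rho)$ if $T\supseteq I(C)$ for some occurrence $C$ of $\rho$.
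- Otherwise, $T\in\Gamma(\rho)$ if there is an occurrence $C$ of $\rho$ such that $T$ meets $X_j$ for all $j\in J(C)$.

By (1) and Lemma 12, $I(C)$ is a proper non-empty subset of $X$ and belongs to $\Gamma(\rho)$, for every occurrence $C$. By Lemma 13, there is an $x\in X$ such that $T\in\Gamma(\rho)$ implies $T-x\in\Gamma(\rho)$. The relations $T\supseteq T-x\subseteq X-x$ then show that $\Gamma(\rho)$ is contractible.

If $\rho\le\rho'$, every occurrence of $\rho'$ contains one of $\rho$. It follows that $\rho'$ is full whenever $\rho$ is, and that $\Gamma(\rho')\subseteq\Gamma(\rho)$ in all cases. By Fact 5, there is a map $\psi$ from $\Delta(\lambda,B)$ to the order complex of $\Sigma$ that sends each chain with minimum $\rho$ into $\Gamma(\rho)$.

Let $\varphi(T)=A\cup T$. By (1) we have $I(A\cup T)=T$, so $T\in\Gamma(\varphi(T))$. Therefore both $\psi\varphi$ and the identity send each chain of $\Sigma$ with minimum $T$ into $\Gamma(\varphi(T))$. They are homotopic by Fact 5, and so $\varphi$ is injective on homology. ∎

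*Proof of Theorem 10.* W.h.p. $\tau$ either has an adjacency or is typical, and we assume the latter. The heights of the master meet every interval of length $1/200$, so w.h.p. $B\cap\tau$ meets every range of $\lfloor n/100\rfloor$ values. By Lemma 7, $\tau$ grows from $B\cap\tau$. Since $B$ contains the marked points and their heads, $\pi$ grows from $B$ in the same order. By Proposition 14 and Lemmas 2 and 11, the cube $\langle\lambda,A,\pi\rangle$ is essential.

For each position $i$ of $\lambda$, let $w_i\in A$ be any frame point with position $i$. The embeddings of Lemma 11 then satisfy the hypothesis of Proposition 3. Since $|A|\le(6k+12)\log n+O(1)$, we obtain homology in the stated dimension. The failure probability is at most $\eta+o(1)$, and $\eta$ was arbitrary. ∎

## 6 The density of contractible intervals

We can now prove our main result.

**Theorem 15.** *Let $\pi\in\mathcal S_n$ be uniformly random. W.h.p. one of the following holds:*

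1. *$\pi$ has opposing adjacencies, and $\Delta(1,\pi)$ is contractible;*
2. *$\pi$ does not have opposing adjacencies, and $\tilde H_i(\Delta(1,\pi);\mathbb Q)\ne0$ for some $i\ge n-\log^2n$.*

*Consequently, the probability that $\Delta(1,\pi)$ is contractible tends to $(1-1/e)^2$, and so does the probability that it is rationally acyclic.*

*Proof.* Theorem 6 covers the permutations with opposing adjacencies. The probability that $\pi$ has an interval of size $3$ or $4$ is $O(1/n)$, so we may ignore such permutations.

Fix $k$. A remaining permutation with exactly $k$ up-adjacencies and no down-adjacency arises from an adjacency-free $\tau\in\mathcal S_{n-k}$ by inflating $k$ points. The number of pairs consisting of an element of $\mathcal S_{n-k}$ and $k$ of its points is $(n-k)!\binom{n-k}{k}\le n!$. By Theorem 10, only $o(n!)$ of these permutations violate the second alternative. Down-adjacencies are handled by reversal.

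The expected number of adjacencies is less than $2$, so more than $k$ of them occur with probability at most $2/k$. Letting $k\to\infty$ proves the dichotomy. The last statement follows because opposing adjacencies occur with probability $(1-1/e)^2+O(1/n)$ [4]. ∎

## 7 The number of non-zeros

We now bound $d_n$ itself. The tool is a linear relation between values of $\mu$ whose right-hand side is non-zero. As in [4] and [8], terms cancel when some point is used by no embedding. We also use Smith's result [13] that a permutation with a monotone interval of size $3$ is a zero.

**Proposition 16.** *A proportion at least $e^{-2}-o(1)$ of the permutations $\sigma\in\mathcal S_n$ are contained in a permutation $\rho$ of length $n+O(\sqrt n)$ with $\mu[\rho]\ne0$.*

*Proof.* Put $w=\lfloor\sqrt n/2\rfloor$, and cut the diagram of $\sigma$ into columns of $w$ consecutive positions and rows of $w$ consecutive values. A point is *single* if it is alone in its square.

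W.h.p. any $L$ consecutive positions contain a single point. Indeed, at least $L/2$ of them lie in one column. Reveal their values after the other values of that column. Each falls into a row already occupied by the column with probability at most $w^2/(n-w)\le1/3$. If none is single, at least half of them must do so, and this has probability $e^{-\Omega(L)}$. The same holds for values. We take $\sigma$ with these properties which is also typical and has no monotone subsequence longer than $3\sqrt n$.

*An extension of $\sigma$.* Form $\tau$ by adding a ruler and five points $z,c_1,c_2,c_3,c_4$.

- From left to right we have $c_3,c_1,z,c_4,c_2$, followed by the ruler interleaved with $\sigma$.
- From bottom to top we have $c_1,c_2,z,r_1,c_3$, the rest of the ruler, $c_4$, and $\sigma$.

The ruler has a point between any two consecutive columns, and a point immediately on each side of every point of $\sigma$ whose value is a multiple of $w$. This takes at most $7\sqrt n$ points, so monotone subsequences of $\tau$ have at most $11\sqrt n$ points.

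Let $\phi_0=1$. For $j\ge1$, obtain $\phi_j$ from $\phi_0$ by inflating the minimum $j$ times, alternately by $21$ and $12$. Define $\phi_{-j}$ in the same way, starting with $12$. Thus $\phi_{-2},\dots,\phi_3$ are $213,\ 12,\ 1,\ 21,\ 312,\ 4213$. These permutations are *V-shaped*, meaning that they decrease and then increase, and their values alternate between the two sides of the minimum. Put $K=2\lceil100\sqrt n\rceil$. Every V-shaped permutation of length at most $K/2$ is contained in both $\phi_K$ and $\phi_{-K}$.

*The relation.* For $C\subseteq\tau-z$, inflate the point $z$ of $C+z$ by $\phi_j$. Let $e_j(\rho,C)$ be $1$ if the result contains $\rho$, and $0$ otherwise. By the definition of $\mu$, the sum $\sum_\rho\mu[\rho]e_j(\rho,C)$ over non-empty $\rho$ is $1$ if $C=\emptyset$ and $j=0$, and is $0$ otherwise. Hence
$$\sum_\rho\mu[\rho]\sum_{C\subseteq\tau-z}(-1)^{|C|}\Bigl(\sum_{j=-K}^{K}(-1)^je_j(\rho,C)-e_K(\rho,C)\Bigr)=1.\tag{2}$$

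If $\rho$ has no down-adjacency, then $e_j=e_{j+1}$ for all even $j$, and the bracket vanishes. If $\rho$ has no up-adjacency, then $e_j=e_{j+1}$ for all odd $j$, and the bracket equals $e_{-K}-e_K$. In the remaining case $\mu[\rho]=0$. So (2) yields a permutation $\rho$ with $\mu[\rho]\ne0$ and
$$\sum_{C\subseteq\tau-z}(-1)^{|C|}\bigl(e_{-K}(\rho,C)-e_K(\rho,C)\bigr)\ne0.\tag{3}$$
Its length is at most $|\tau|+K=n+O(\sqrt n)$. It remains to show that $\sigma\le\rho$.

*Fixing the points.* Consider all embeddings of $\rho$ into the two permutations obtained from $\tau$ by inflating $z$ by $\phi_{\pm K}$. Every point $b\in\tau-z$ is used by one of them, since otherwise the terms $C$ and $C+b$ would cancel in (3).

For such an embedding $f$, let $M_f$ be the set of points sent into the inflation of $z$. If non-empty, it is a V-shaped interval of $\rho$. By (3) we have $e_{-K}\ne e_K$ for some $C$, so some $M_{f_0}$ has more than $K/2$ points. Any $f$ sends at most $22\sqrt n$ points of $M_{f_0}$ to $\tau-z$. Therefore every $M_f$ contains the three middle points of $M_{f_0}$.

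Suppose that $f(v)=c_1$, and let $f'$ be another embedding. The point $v$ lies SW of $M_f$. If $v$ belonged to the V-shaped set $M_{f'}$, then $M_f\cap M_{f'}$ would be an increasing interval with at least three points, contradicting $\mu[\rho]\ne0$. So $f'(v)$ lies SW of $z$, and must be $c_1$. Thus $c_1$ is fixed, and by symmetry so is $c_2$.

From here on we use Fact 4, in cells that do not contain $z$. It fixes, in turn, $c_3$, $c_4$, the ruler, the points of $\sigma$ whose values are multiples of $w$, and the single points. Two points of $\sigma$ that still share a cell form a close pair. So all points outside close pairs are fixed, and these separate the close pairs. Hence all of $\sigma$ is fixed, and $\sigma\le\rho$. ∎

**Theorem 17.** *We have $1-d_n\ge e^{-O(\sqrt n\log n)}$.*

*Proof.* If $|\rho|\ge2$ and $\rho$ does not begin with its minimum, then prepending a new minimum multiplies $\mu[\rho]$ by $-1$ [5]. The same holds with the maximum in place of the minimum. So every non-zero is contained in a non-zero of each greater length.

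Take $u=\lceil c\sqrt n\rceil$ for a large constant $c$. By Proposition 16, for large $n$ at least $(n-u)!/8$ permutations of length $n-u$ are contained in non-zeros of length $n$. A permutation of length $n$ contains at most $n^u$ of them. So the number of non-zeros is at least $n!/(8n^{2u})$. ∎

## 8 Concluding remarks

### The asymptotic density of zeros

By Theorem 15, we have $d_n=(1-1/e)^2+c_n+o(1)$, where $c_n$ is the probability that the even and odd Betti numbers of $\Delta(1,\pi)$ have the same positive sum. We see no reason for such an exact cancellation to be common.

**Conjecture 18.** The density $d_n$ tends to $(1-1/e)^2$.

The values of $d_n$ computed in [4] for $8\le n\le12$ are close to $0.6$. However, the classes constructed in Section 5 appear only for enormously large $n$, so those values need not reflect the limit. Even the following question is open.

**Problem 19.** Is $\limsup d_n<1$?

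### The size of the homology

Our construction produces one homology class, in a dimension close to the top.

**Problem 20.** How large is the total Betti number of $\Delta(1,\pi)$ for a random $\pi$ without opposing adjacencies, and in which dimensions is the homology concentrated?
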